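# Uniqueness and Infinite Non-Uniqueness of Static Black Holes in gauged N=8 Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the static, electric black holes with homogeneous horizons of the dilatonic $U(1)^4$ truncation of gauged $\mathcal N=8$ supergravity. We impose the supersymmetric boundary condition on the scalars and make no ansatz for the radial functions. A divergence identity shows that every spherical or planar black hole is a Duff–Liu solution, fixed by its mass and four charges. A hyperbolic black hole is also a Duff–Liu solution whenever $M\ge\sum_i\Phi_iq_i$. In particular, there are exactly two uncharged hyperbolic black holes of each positive mass, and the massless ones are exactly the known family with primary hair. At negative mass the known list is incomplete. We prove that there are infinitely many regular, uncharged, hairy black holes with exactly the mass of the extremal hyperbolic Schwarzschild–AdS solution.

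## 1 Introduction and summary

The no-hair conjecture [1] asks whether the conserved charges determine a black hole in equilibrium. In Einstein–Maxwell theory the uniqueness theorems answer this question, largely by means of divergence identities [2]. They extend to many ungauged supergravities because the field equations reduce to a sigma model [3]. The scalar potential of a gauged supergravity destroys that structure.

Our knowledge of the gauged theory therefore comes mostly from explicit solutions, starting with the four-charge black holes of Duff and Liu [4,5]. Anabalón, Canfora, Giacomini and Oliva [6] observed that this family contains three uncharged hyperbolic black holes. They are Schwarzschild–AdS, the MTZ black hole [7], and a massless solution with a free parameter, that is, a primary hair. Further exact solutions have since been found, with other scalar potentials [8,9], magnetic charges [10] and rotation [11]. Gnecchi and Toldo [12] showed that static solutions of Duff–Liu type follow from first order equations, which are sufficient for the field equations.

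These constructions do not show that a regular black hole must be one of the known ones. The answer depends on the boundary conditions, since some choices admit additional spherical hairy black holes [13]. For a single neutral scalar, Hertog gave numerical evidence for a no-hair theorem when the energy is positive and the boundary conditions are AdS invariant [14]. Hao and Yu recently obtained rigorous results for a quadratic potential with a Robin condition [15].

For hyperbolic horizons, a scalar can condense near extremality by violating the AdS$_2$ Breitenlohner–Freedman bound [16], and solutions with nodes have been found numerically [17]. Infinitely many families of vacuum black holes have been argued to exist in six and seven dimensions [18]. We know of no uniqueness theorem for the four-charge model, nor of a proof that it has infinite degeneracy at fixed charges.

The purpose of this paper is to prove both. For the static black holes defined in Section 2, with horizon curvature $k$, mass $M$, charges $q_i$ and potentials $\Phi_i$, the results are as follows.

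**A)** For $k=0,1$ and arbitrary charges, every black hole is a Duff–Liu solution and is determined by $(M,q_i)$. Degenerate horizons are included.

**B)** For $k=-1$, every black hole with $M\ge\sum_i\Phi_iq_i$ is a Duff–Liu solution. In particular, the three solutions of [6] are all the uncharged black holes with $M\ge0$. Their massless family is the only primary hair with $M\ge\sum_i\Phi_iq_i$.

**C)** For $k=-1$ and $q_i=0$ there are infinitely many inequivalent black holes, with regular non-degenerate horizons, of mass
$$M_0=-\frac{\sigma}{12\sqrt3\,\pi}.$$
None of them is a Duff–Liu solution.

The key to A) and B) is that the deviation from the first order equations obeys a linear system on any solution of the full theory. The quadratic form of this system is a sum of squares plus a term proportional to $k$. Result C) follows from a shooting argument in two parameters.

Section 2 derives the identity. Sections 3 and 4 apply it to the uncharged and charged cases, and Section 5 proves C). We set the AdS radius to one and normalize the charges as in [6]. The area of the horizon manifold of curvature $k$ is denoted by $\sigma$.

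## 2 The configuration and its charges

The action is
$$S=\int d^4x\sqrt{-g}\Big(R+\sum_{a=1}^3\Big[-\tfrac12(\partial\varphi_a)^2+2\cosh\varphi_a\Big]-\tfrac14\sum_{i=1}^4e^{\vec a_i\cdot\vec\varphi}\,(F^{(i)})^2\Big),\tag{1}$$
with $\vec a_1=(1,1,1)$, $\vec a_2=(1,-1,-1)$, $\vec a_3=(-1,1,-1)$ and $\vec a_4=(-1,-1,1)$. We consider static, purely electric configurations that depend only on the radius. Taking $r$ to be an affine parameter of the radial null geodesics, we write
$$ds^2=-\frac{F}{b^2}dt^2+b^2\Big(\frac{dr^2}{F}+d\sigma_k^2\Big),\qquad h_i=b\,e^{\vec a_i\cdot\vec\varphi/2}.\tag{2}$$
The functions $F(r)$ and $h_i(r)$ are arbitrary. Maxwell's equations give $\partial_rA^{(i)}_t=-e_i/h_i^2$ with constant $e_i$. If the horizon is at $r_h$, the charges and potentials are
$$q_i=\frac{\sigma e_i}{16\pi},\qquad \Phi_i=e_i\int_{r_h}^\infty\frac{dr}{h_i^2}.\tag{3}$$

Define
$$P=h_1h_2h_3h_4=b^4,\qquad W=P\sum_j\frac1{h_j},\qquad U=\sum_{i<j}h_ih_j=2b^2\sum_a\cosh\varphi_a .$$
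Let $U_i$ be the part of $U$ that does not contain $h_i$. Then
$$U_i=\frac{\partial W}{\partial h_i}=\frac W{h_i}-\frac P{h_i^2}=\frac U2-b^2\sum_a(\vec a_i)_a\sinh\varphi_a,\qquad \sum_iU_i=2U .$$
The scalar equations and the angular Einstein equation are
$$(F\varphi_a')'=-2b^2\sinh\varphi_a-\frac12\sum_i(\vec a_i)_a\frac{e_i^2}{h_i^2},\qquad \Big(\frac{Fb'}b\Big)'=k+\frac U2-\frac14\sum_i\frac{e_i^2}{h_i^2}.$$
Since $\vec a_i\cdot\vec a_j=4\delta_{ij}-1$, they combine into
$$\Big(\frac{Fh_i'}{h_i}\Big)'=k-\frac{e_i^2}{h_i^2}+U_i.\tag{4}$$
The other two Einstein equations are
$$F''=2k+2U,\tag{5}$$
$$b''=-\frac b4\sum_a\varphi_a'^2\qquad\Longleftrightarrow\qquad\sum_i\frac{h_i''}{h_i}=0.\tag{6}$$

By a *black hole* we mean a solution on $r>r_h$, with $F>0$ and $h_i>0$, that satisfies the following two conditions.

*At the horizon*, $F\to0$, the $h_i$ have finite positive limits, and $Fh_i'\to0$. Every smooth horizon, degenerate or not, has these properties.

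*At infinity*, $b/r$, $F/r^4$ and $\varphi_a$ are smooth functions of $1/r$, with limits $1$, $1$ and $0$. We fix the origin of $r$ by $b=r+O(1/r)$, and require
$$\varphi_a=\frac{\alpha_a}r+\frac{\beta_a}{r^2}+O(r^{-3}),\qquad \beta_1=-\tfrac12\alpha_2\alpha_3\quad\text{and cyclically.}\tag{7}$$
This is the source-free condition associated with the cubic boundary term required by supersymmetry [19]. It is obeyed by all the solutions of [6].

The three components of each $\vec a_i$ have product one. Expanding (2), the relation (7) therefore says that the coefficient of $1/r$ in $h_i$ is independent of $i$. By (6) this common coefficient vanishes, so
$$h_i=r+x_i+O(r^{-2}),\qquad x_i=\tfrac12\vec a_i\cdot\vec\alpha,\qquad\sum_ix_i=0.\tag{8}$$

To define the mass, let $g=P(F/P)'=F'-\sum_iFh_i'/h_i$. Equations (4) and (5) give $g'=-2k+\sum_ie_i^2/h_i^2$. Hence, for some constant $m$,
$$g=-2kr+3m-\int_r^\infty\sum_i\frac{e_i^2}{h_i^2}\,dr .\tag{9}$$
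One more integration gives the expansion from which the Ashtekar–Magnon–Das mass [20] is read off:
$$\frac FP=1+\frac k{r^2}-\frac m{r^3}+O(r^{-4}),\qquad M=\frac{\sigma m}{8\pi}.\tag{10}$$

Suppose now that $h_i'=1$ for all $i$. These are the first order equations of [12] in our variables. Then $P''=2U$ and $(P/h_i)'=U_i$, so (4) and (5) reduce to
$$h_i=r+x_i,\qquad F=P+\Delta,\qquad\Delta=kr^2-mr+c_0,\qquad\Delta(-x_i)=e_i^2.\tag{11}$$
The polynomial $\Delta$ has a real root, because $\Delta(r_h)=-P(r_h)<0\le\Delta(-x_i)$. Moving the origin of $r$ to that root gives the Duff–Liu solution in the form used in [6], with $h_i=rH_i$ and $F=r^2f$. Uniqueness thus amounts to proving that $h_i'=1$.

For an arbitrary black hole, set
$$y_i=h_i'-1,\qquad\zeta_i=\frac{Fy_i}{h_i},\qquad Z=\sum_i\zeta_i .$$
Equation (4) gives
$$h_i\zeta_i'=kh_i-\frac{e_i^2}{h_i}+W-\frac P{h_i}-F'+\frac{Fh_i'}{h_i}.\tag{12}$$
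Differentiate this using (4), (5), $W'=2U+\sum_jU_jy_j$ and $P'=W+P\sum_jy_j/h_j$. The terms without a factor $y_j$ add up to $U_i-W/h_i+P/h_i^2=0$. What remains is linear:
$$(h_i\zeta_i')'=\Big(k+\frac{e_i^2+P}{h_i^2}\Big)y_i-\frac P{h_i}\sum_j\frac{y_j}{h_j}+\sum_jU_jy_j.\tag{13}$$
Substitute $y_j=h_j\zeta_j/F$ and $h_jU_j=W-P/h_j$, multiply by $\zeta_i$, and sum over $i$. The terms containing $P$ and $W$ form a square, and we obtain
$$\boxed{\Big(\sum_ih_i\zeta_i\zeta_i'\Big)'=\sum_i\Big[h_i\zeta_i'^2+\frac{P}{Fh_i}(\zeta_i-Z)^2+\frac1F\Big(kh_i+\frac{e_i^2}{h_i}\Big)\zeta_i^2\Big].}\tag{14}$$

The sum on the left vanishes at both ends. At the horizon, $\zeta_i\to0$, while $\zeta_i'$ is bounded by (5) and (12). At infinity, (8) makes $\zeta_i$ a smooth function of $1/r$, so $\zeta_i=O(1)$ and $\zeta_i'=O(r^{-2})$.

## 3 Uniqueness for the uncharged case

For $k=0,1$ every term on the right of (14) is non-negative. Integrating over the exterior gives $\zeta_i'=0$, hence $\zeta_i=0$, and the solution is (11). If $e_i=0$, each $-x_i$ is a root of the convex polynomial $\Delta$ to the left of $r_h$, where $\Delta<0$. There is only one such root, so all $x_i$ vanish and the black hole is Schwarzschild–AdS. This agrees with the conjecture of [14].

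For $k=-1$, (14) has a negative term. We control it by showing that the exterior is short in the coordinate
$$\chi=\int_{r_h}^r\frac{dr}{\sqrt F}.$$
If $e_i=0$ and $M\ge0$, (9) implies
$$m\ge0,\qquad 2r+m\le g\le2r+3m.\tag{15}$$
The argument below uses only (15), and we keep the charges in the formulas for use in Section 4.

By (6), $b$ is concave. Since $b-r\to0$ and $b'\to1$, we have $b'\ge1$ and $0<b\le r$. Consequently $b/r$ is non-decreasing. Moreover $F'(r_h)=g(r_h)>0$, so the horizon is non-degenerate.

Let $n=\sqrt{F/P}$. Since $(n^2)'=g/P>0$, it increases from $0$ to $1$, and $dn/d\chi=g/(2b^2)$. Using $b(s)\ge b(r)\,s/r$ for $s\ge r$, we find
$$1-n^2=\int_r^\infty\frac{g}{b^4}\,ds\le\frac{r^4}{b(r)^4}\int_r^\infty\frac{2s+3m}{s^4}\,ds=\frac{r^2+mr}{b^4}\le\frac{g^2}{4b^4}=\Big(\frac{dn}{d\chi}\Big)^2 .$$
The total length of the exterior therefore satisfies
$$\chi_\infty\le\int_0^1\frac{dn}{\sqrt{1-n^2}}=\frac\pi2.\tag{16}$$

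Next consider the weights $\omega_i=h_i/\sqrt F$. By (4) and (5),
$$\Big(F'-\frac{2Fh_i'}{h_i}\Big)'=\frac{2e_i^2}{h_i^2}+2(U-U_i)>0.\tag{17}$$
The expression in parentheses on the left equals $-2F\omega_i'/\omega_i$ and is positive at the horizon. Hence $\omega_i'<0$ everywhere.

Now define
$$K=\sum_i\big(h_i\zeta_i\zeta_i'-\omega_i\zeta_i^2\cot\chi\big).$$
Drop the non-negative terms with $P$ and $e_i^2$ in (14), and complete a square:
$$\frac{dK}{d\chi}\ge\sum_i\Big[\omega_i\Big(\frac{d\zeta_i}{d\chi}-\zeta_i\cot\chi\Big)^2-\frac{d\omega_i}{d\chi}\,\zeta_i^2\cot\chi\Big].\tag{18}$$
By (16), $\cot\chi>0$ in the exterior, so both terms are non-negative.

At the horizon, $\zeta_i=O(r-r_h)$, while $\omega_i$ and $\cot\chi$ are $O((r-r_h)^{-1/2})$. At infinity, $\omega_i=O(1/r)$ and $\cot\chi$ is bounded. Thus $K\to0$ at both ends. The last term of (18) must then vanish identically, so $\zeta_i=0$ and the solution is (11).

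It remains to list these solutions when $e_i=0$. Write $\Delta=-AB$, where $A$ and $B$ are monic linear polynomials with $A-B=\lambda\ge0$. Each $h_i$ equals $A$ or $B$. If $j$ of them equal $A$, then $\sum_ix_i=0$ gives $m=\lambda(1-j/2)$. For $M\ge0$ the possibilities, up to permutations of the $h_i$, are
$$\begin{aligned}
\textbf{I)}\quad&\vec h=(B,B,B,B),&&F=B^4-AB,&&m=\lambda;\\
\textbf{II)}\quad&\vec h=(A,B,B,B),&&F=AB(B^2-1),&&m=\lambda/2;\\
\textbf{III)}\quad&\vec h=(A,A,B,B),&&F=AB(AB-1),&&m=0.
\end{aligned}\tag{19}$$
These are the hairless, secondary hair and primary hair solutions of [6], and they coincide at $\lambda=0$. For each $M>0$ there are therefore exactly two black holes. For $M=0$ there is exactly the family III).

## 4 The charged case

The charges enter (14) and (17) with a favourable sign. For $k=0,1$, integrating (14) again gives (11), with no restriction on the $e_i$.

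For $k=-1$, the integral in (9) lies between zero and $\sum_ie_i\Phi_i$. By (3) and (10),
$$M\ge\sum_i\Phi_iq_i\qquad\Longleftrightarrow\qquad2m\ge\sum_ie_i\Phi_i .$$
This condition implies (15), so Section 3 again gives (11).

We now count the solutions (11) with given $m$ and $e_i$. Let $D=m^2-4kc_0$ be the discriminant of $\Delta$, and put $m_i=-\Delta'(-x_i)$. Then
$$m_i=m+2kx_i,\qquad m_i^2=D+4ke_i^2,\qquad4m=\sum_im_i.\tag{20}$$
For $k=0,1$, the polynomial $\Delta$ is convex, non-negative at $-x_i$ and negative at $r_h>-x_i$. Hence $m_i>0$.

- If $k=1$, the strictly monotonic relation $4m=\sum_i\sqrt{D+4e_i^2}$ fixes $D$, and then (20) fixes $c_0$ and the $x_i$.
- If $k=0$, then $m>0$, $c_0=\frac14\sum_ie_i^2$ and $x_i=(e_i^2-c_0)/m$.

In both cases $r_h$ is the largest zero of $F$. There is thus at most one black hole with given $(M,q_i)$, which completes the proof of A).

If $k=-1$, then $4m=\sum_i\pm\sqrt{D-4e_i^2}$. For each choice of signs the right side is an algebraic function of $D$. It either takes the value $4m$ finitely often or is constant. Letting $D\to\infty$ shows that a constant requires two signs of each kind, and that the constant is zero.

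A continuous degeneracy among the solutions (11) therefore requires $M=0$. Since $\Phi_iq_i>0$ whenever $q_i\ne0$, the condition $M\ge\sum_i\Phi_iq_i$ then forces all charges to vanish. This leaves only III) and completes the proof of B).

## 5 Infinitely many black holes with the same mass

Take $k=-1$, $e_i=0$, $\varphi_2=\varphi_3=0$ and $\varphi_1=\varphi$. The boundary condition (7) becomes $\beta=0$. With $u=b'/b$ and $G=-1+b^2(2+\cosh\varphi)$, the field equations are
$$(Fu)'=G,\qquad(F\varphi')'=-2b^2\sinh\varphi,\qquad F''=2+4G,\qquad b''=-\tfrac14b\varphi'^2.\tag{21}$$
The extremal Schwarzschild–AdS black hole has horizon radius $b_0=1/\sqrt3$. Its mass parameter is $m_0=b_0^3-b_0=-2/(3\sqrt3)$, which corresponds to $M_0$.

We shoot from a horizon with $b=b_h\ge b_0$ and $\varphi=\epsilon\ge0$. We call $(b_h,\epsilon)=(b_0,0)$ the *corner* of this quadrant. The aim is to satisfy $\beta=0$ and $m=m_0$ simultaneously, at infinitely many points.

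### From the horizon outwards

Equations (21) are invariant under affine changes of $r$ accompanied by a rescaling of $F$. We use an affine parameter $\xi$ for which the horizon is at $\xi=1$ and $F'(1)=2$. Primes now denote $\xi$ derivatives. Then
$$F'=2\xi+4Fu,\qquad F=b^4\int_1^\xi\frac{2\eta\,d\eta}{b(\eta)^4}.\tag{22}$$
With $\psi=\varphi/\epsilon$, the first two equations in (21) become
$$b'=\frac bF\int_1^\xi G\,d\eta,\qquad\psi'=-\frac2F\int_1^\xi b^2\,\frac{\sinh(\epsilon\psi)}\epsilon\,d\eta,\qquad b(1)=b_h,\quad\psi(1)=1.\tag{23}$$
The integrals cancel the simple zero of $F$. Integrating (23) once more therefore defines a contraction for $(b,\psi)$ on a small complex disc around $\xi=1$. Its fixed point is analytic and depends continuously on $(b_h,\epsilon)$, including at $\epsilon=0$.

The last equation of (21) also holds. Indeed, let
$$\mathcal C=F'u-Fu^2-G-\tfrac14F\varphi'^2=-F\Big(\frac{b''}b+\frac{\varphi'^2}4\Big).$$
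The other three equations give $(F\mathcal C)'=0$, so $\mathcal C=0$.

At the corner, the solution is the AdS$_2\times H^2$ throat $b=b_0$, $F=\xi^2-1$, with $\psi=Y$ given by
$$\big((\xi^2-1)Y'\big)'=-\tfrac23Y,\qquad Y(1)=1.\tag{24}$$
This is the Legendre function of degree $-\frac12+i\sqrt{5/12}$. It has infinitely many simple zeros, and $Y=O(\xi^{-1/2})$, $Y'=O(\xi^{-3/2})$. Near the corner, $(b,F,\psi,\psi')$ is close to this solution on any fixed bounded interval of $\xi$.

Away from the corner, $G(1)>0$. As long as $b$ increases we have $G\ge3b^2-1>0$, so $Fu$ increases and $b'$ stays positive. Define
$$\mathcal E=\tfrac14F\varphi'^2+b^2(\cosh\varphi-1).\qquad\text{Then}\qquad\Big(\frac{\mathcal E}{b^2}\Big)'=-\frac{(F'+2Fu)\varphi'^2}{4b^2}\le0.\tag{25}$$
Thus $\mathcal E\le b^2(\cosh\epsilon-1)$ and $|\varphi|\le\epsilon$. Also $b''\le0$, and (22) gives $\xi^2-1\le F\le9b^4\xi^2$. These bounds show that the solution exists for all $\xi$.

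Moreover $b\to\infty$. Otherwise $F=O(\xi^2)$ while $Fu$ grows at least linearly, so $\int u\,d\xi$ would diverge. We may therefore use $b$ as a coordinate.

### The asymptotic region

Put $c=\cosh(\varphi/2)$ and $\tau=\tanh(\varphi/2)$, and define
$$\delta=2b\sinh\frac\varphi2,\qquad\tilde m=b^3-b-\frac{Fb'^2}{bc^2},\qquad J=F\tau\Big(\frac{\varphi'}2+u\tau\Big).$$
Differentiating with the help of (21) gives
$$\frac{\tilde m'}{b'}=(b^2-1)\tau^2+\frac F{c^2}\Big(\frac{\varphi'^2}4+u\tau\varphi'\Big)=J'.\tag{26}$$
In the coordinate $b$, the scalar equation reads
$$Fb'^2\Big(\varphi_{bb}+\frac{\varphi_b}b\Big)+bG\varphi_b+2b^2\sinh\varphi=0 .$$
Now let $z=1/b$ and $f=1-z^2-z^3\tilde m$. Then $Fb'^2=b^4c^2f$ and $c^2=1+z^2\delta^2/4$, and the last two equations become
$$\begin{aligned}
4c^2\,\tilde m_z&=-z\delta^2\tilde m-f\delta_z^2,\\
c^2f\,\delta_{zz}&=z\tilde m\delta+z\delta_z\Big[2c^2(1+z\tilde m)+z\tilde m+\tfrac14f\delta(\delta+z\delta_z)\Big].
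\end{aligned}\tag{27}$$
This system is regular at $z=0$. A similar compactification is used in [15]. In these variables,
$$\mathcal E=\tfrac14f(\delta+z\delta_z)^2+\tfrac12\delta^2,\qquad b'J=-\tfrac14f\delta\delta_z,\qquad(\ln b')_z=\tfrac14z\varphi_z^2.\tag{28}$$

For $b\le1$, (21) and (25) give
$$\frac d{db}\Big(\frac{Fb'^2}b\Big)=G-\tfrac14F\varphi'^2=3b^2-1+O(\epsilon^2).$$
Integrating from the horizon shows that $\tilde m\to m_0$ at $z=1$ as the corner is approached. By (25) and (28), $\delta$ and $\delta_z$ are $O(\epsilon)$ there.

The solution $\delta=0$, $\tilde m=m_0$ of (27) has $f>0$ on $[0,1]$. Hence, in a small punctured quarter disc $\mathcal D$ around the corner, our solutions extend analytically to $z=0$ and depend continuously on $(b_h,\epsilon)$. Gronwall's inequality gives $|\delta|+|\delta_z|=O(\epsilon)$ on $[0,1]$. Together with (25) and (28), this yields a constant $C$ such that
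$$\mathcal E\le C\epsilon^2\quad\text{throughout the exterior.}\tag{29}$$

By (28), $b'$ is analytic at $z=0$ and has a positive limit. Rescaling the affine parameter makes this limit one. We then have the asymptotics of Section 2, with $\alpha=\delta(0)$ and $\beta=\delta_z(0)$.

If $\beta=0$, both $c^2$ and the rescaled $b'^2$ equal $1+\alpha^2z^2/4+O(z^4)$. Comparing $F/P=c^2f/b'^2$ with (10) gives $m=\tilde m(0)$. The continuous function
$$\hat m=\tilde m(0)+\tfrac14\alpha\beta$$
on $\mathcal D$ therefore equals the mass parameter whenever the boundary condition holds. Integrating $\tilde m'=b'J'$ by parts, and using (28), we obtain
$$\hat m=b_h^3-b_h+\frac14\int_1^\infty bJ\varphi'^2\,d\xi.\tag{30}$$

### The mass on the two sides of the quadrant

On the side $\epsilon=0$, $b_h>b_0$, equation (30) gives $\hat m>m_0$. We now show that $\hat m<m_0$ on the side $b_h=b_0$, for small $\epsilon>0$.

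The scalar equation says that $(F\varphi')'=-4b^2c^2\tau$. Therefore
$$\tfrac12bF\tau\varphi'^3=-\frac{\big((F\varphi')^4\big)'}{32\,bc^2F^2}.$$
Integrate this part of (30) by parts. The boundary term is proportional to $F^2\varphi'^4/(bc^2)$. It vanishes at the horizon, and by (29) it vanishes at infinity. We obtain $\hat m-m_0=I_+-I_-$, where
$$I_+=\frac14\int_{b_0}^\infty\tau^2F\varphi'^2\,db,\qquad I_-=\frac1{128}\int_1^\infty\frac{F\varphi'^4}{bc^2}\big(2F'+Fu+F\tau\varphi'\big)\,d\xi.\tag{31}$$

Consider first $I_-$. The constraint $\mathcal C=0$ and (22) give $2\xi u+3Fu^2\ge3b^2-1$. Hence
$$\frac{F'^2}F=\frac{4\xi^2}F+16(\xi u+Fu^2)\ge\frac4{9b^4}+\frac{16}3(3b^2-1)\ge b^2 .$$
The last step uses the arithmetic–geometric mean inequality, $15b^2+4/(9b^4)\ge3\cdot25^{1/3}>16/3$. For $\epsilon\le1$, (25) then gives
$$|F\tau\varphi'|\le\epsilon\sqrt{\cosh\epsilon-1}\;b\sqrt F\le F'.$$
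The bracket in $I_-$ is thus at least $F'$ everywhere. Keeping only the interval $1\le\xi\le2$, we find
$$\liminf_{\epsilon\to0}\frac{I_-}{\epsilon^4}\ge\frac1{64b_0}\int_1^2\xi(\xi^2-1)Y'^4\,d\xi>0.\tag{32}$$

For $I_+$, the inequality $\tau^2\le\mathcal E/(2b^2)$ gives
$$\frac{I_+}{\epsilon^4}\le\int_{b_0}^\infty\Big(\frac{\mathcal E}{\epsilon^2}\Big)^2\frac{db}{2b^2}.$$
Fix $b>b_0$ and $X>1$. As $\epsilon\to0$, the radius at $\xi=X$ tends to $b_0$, so it is eventually smaller than $b$. The monotonicity (25) implies
$$\limsup_{\epsilon\to0}\frac{\mathcal E(b)}{\epsilon^2}\le3b^2\Big[\tfrac14(X^2-1)Y'(X)^2+\tfrac16Y(X)^2\Big].$$
The right side tends to zero as $X\to\infty$. Thus $\mathcal E/\epsilon^2\to0$ at each fixed $b>b_0$. By (29) and dominated convergence, $I_+=o(\epsilon^4)$.

Together with (32), this proves that $\hat m<m_0$ for small $\epsilon>0$. We shrink $\mathcal D$ to a radius $R_*$ such that the inequality holds along the whole of this side.

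### Imposing the boundary condition

Follow the complex function $(\delta+i\delta_z)/\epsilon$ from the horizon to $z=0$. At $\epsilon=0$ it is defined by its limit. It never vanishes, by uniqueness for the second order scalar equation, and its real part is positive at the horizon. Let $\Theta$ be its argument at $z=0$, followed continuously from an initial value in $(-\pi/2,\pi/2)$. Then $\Theta$ is continuous on $\mathcal D$.

As $z$ decreases, the curve crosses the imaginary axis only counterclockwise, once at each zero of $\varphi$. Therefore $\Theta=N\pi$ means that $\beta=0$ and that $\varphi$ has exactly $N$ zeros. Since $Y$ has infinitely many simple zeros, $\Theta\to\infty$ as the corner is approached from any direction.

On the outer arc of $\mathcal D$, $\Theta$ is bounded. Choose any integer $N$ with $N\pi$ above this bound. Then choose an inner arc, of radius $R_N<R_*$, on which $\Theta>N\pi$. In polar coordinates the region between the arcs is a rectangle, and:

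- $\Theta-N\pi$ has opposite signs on the two arcs;
- $\hat m-m_0$ has opposite signs on the two straight sides.

The Poincaré–Miranda theorem [21] states that two continuous functions on a rectangle with these sign properties have a common zero. At this zero $\epsilon>0$, since $\hat m>m_0$ when $\epsilon=0$.

We have obtained a black hole with a non-degenerate analytic horizon, a regular exterior, $\beta=0$ and $M=M_0$. Its scalar has exactly $N$ zeros, so different values of $N$ give inequivalent solutions. None is of the form (11), where $\delta=h_1-h_3$ is constant. Every sufficiently large $N$ occurs, which proves C).

For finitely many values of $N$, the strict inequalities on the straight sides persist when $m_0$ is replaced by a nearby value. Hence any prescribed number of inequivalent black holes exists at every mass sufficiently close to $M_0$.

## 6 Conclusions

Reference [6] exhibited three kinds of black hole inside an explicit family. We have shown that, for uncharged hyperbolic horizons and $M\ge0$, there are no others among the static solutions of Section 2. For spherical and planar horizons, the mass and the four electric charges determine the black hole. At negative mass the degeneracy is unbounded, and at $M=M_0$ it is infinite. Some lower bound on the mass in B) is therefore necessary.

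We do not claim that the bound in B) is optimal. We have not classified the hyperbolic black holes with $M<\sum_i\Phi_iq_i$, a range that contains the low temperature phases and the charged primary hair of [6]. The solutions of Section 5 are not known in closed form, and we have not studied their stability. It would be interesting to know whether (14) extends to axions and magnetic charges, where it could test the completeness of the dyonic solutions of [10].
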